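# Chase-escape on sparse random graphs: the critical rate and two further phase transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the chase-escape process, red spreads to neighbouring white vertices at rate $\lambda$, while blue spreads to neighbouring red vertices at rate $1$. We run it on the configuration model with square-integrable degrees of mean excess $a>1$. We prove the conjecture of Bernstein, Hamblen, Junge and Reeves that red can reach a positive fraction of the graph exactly when $\lambda>2a-1-2\sqrt{a^2-a}$, and we identify the limiting probability of such an outbreak. On the random $r$-regular graph we then show that an outbreak misses $n^{\gamma(\lambda)+o(1)}$ vertices, for an explicit exponent $\gamma$. This reveals two more transitions. The exponent leaves the value $1$ at $\lambda=1/(r-1)$, and it vanishes at an explicit rate beyond which an outbreak visits every vertex. As $r\to\infty$ we recover the exponent $1-\lambda$ and the threshold $1$ found by Kortchemski on the complete graph. Our method adapts his decoupling: after a change of time, the untouched vertices form a pure death process that does not depend on the chase.

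*MSC2020.* 60K35, 05C80, 60J80.

## Introduction

Chase-escape describes a prey that invades a graph while being hunted by a predator that can only move onto the prey. Vertices are white (susceptible), red (infected) or blue (recovered). Kordzakhia [Kord05] computed the critical speed of red on regular trees, and Bordenave [Bor14] treated general trees. On the complete graph with $n$ vertices, Kortchemski [Kort15] showed that red typically reaches every vertex if $\lambda>1$, and misses about $n^{1-\lambda}$ vertices if $\lambda<1$.

Sparse graphs with cycles are harder. A cycle offers blue a shortcut, so a faster red may help blue, and the usual monotone couplings are unavailable [DJT20]. Bernstein, Hamblen, Junge and Reeves [BHJR22] studied the configuration model with i.i.d. degrees of finite variance. They showed that the critical rate for reaching a positive fraction of the vertices is finite and is at least the critical rate of the limiting tree. They also located the transition of the expected number of vertices reached, and they conjectured that their lower bound is sharp. We prove this conjecture. We then determine, on random regular graphs, how much an outbreak leaves untouched.

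**The model.** Let $(d_v)_{v\in[n]}$ be degrees with even sum $\ell_n$, and let $D_n$ be the degree of a uniform vertex. We assume that
$$D_n\to D\ \text{ in distribution},\qquad \mathbb E D_n^2\to\mathbb E D^2<\infty,\qquad a:=\frac{\mathbb E[D(D-1)]}{\mathbb E D}>1 .$$
The multigraph $G_n$ is obtained by giving $d_v$ half-edges to each vertex $v$ and pairing all half-edges uniformly. Along every edge, a red vertex turns a white one red at rate $\lambda$, and a blue vertex turns a red one blue at rate $1$. Initially a uniform vertex $o$ is red, it is attached to an auxiliary blue vertex, and everything else is white.

A vertex is *visited* once it has been red. Let $\mathcal R_n$ be the set of vertices eventually visited, and let $S_n=n-|\mathcal R_n|$. We write w.h.p. for "with probability tending to $1$".

The local limit of $(G_n,o)$ is the Galton–Watson tree $\mathbb T$ whose root has $D$ children and whose other vertices have $D^*-1$ children, where $\mathbb P(D^*=k)=k\,\mathbb P(D=k)/\mathbb ED$. Let $\theta(\lambda)$ be the probability that red visits infinitely many vertices of $\mathbb T$.

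**The critical value of $\lambda$.** Set $\lambda_1=2a-1-2\sqrt{a^2-a}$.

**Theorem 1.** *For every $\lambda>0$ there is $\varepsilon>0$ such that, for every sequence $\omega_n\to\infty$,*
$$\mathbb P(|\mathcal R_n|>\varepsilon n)\longrightarrow\theta(\lambda),\qquad \mathbb P(\omega_n\le|\mathcal R_n|\le\varepsilon n)\longrightarrow0 .$$
*Moreover, $\theta(\lambda)>0$ if and only if $\lambda>\lambda_1$.*

We call $O_n=\{|\mathcal R_n|>\varepsilon n\}$ an *outbreak*. An event $E_n$ holds *w.h.p. on $O_n$* if $\mathbb P(O_n\setminus E_n)\to0$. Two remarks are in order.

1. I.i.d. degrees with finite variance satisfy our assumptions almost surely, so Theorem 1 proves the conjecture of [BHJR22].
2. The probability that $G_n$ is simple is bounded below, and conditioning on this event does not change the local limit [Hof]. Hence all our theorems also hold for uniform simple graphs. Conditioning on the degrees shows that Theorem 1 covers the Erdős–Rényi graph $G(n,c/n)$, with $a=c>1$.

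**The number of remaining white vertices.** Suppose now that all degrees equal $r\ge3$, so that $a=r-1$. Set
$$\lambda_2=\frac1{r-1},\qquad 
\lambda_3=\begin{cases}\dfrac{3}{(\sqrt6-1)^2}&\text{if } r=3,\\[3mm] \dfrac1{r-1}\Big(1+\dfrac{r-2}{\sqrt r}\Big)^2&\text{if } r\ge4,\end{cases}$$
so that $\lambda_1<\lambda_2<\lambda_3<2$. Define
$$\gamma(\lambda)=\begin{cases}1&\text{if }\lambda\le\lambda_2,\\[1mm] 1-\dfrac{r\,\big(\sqrt{(r-1)\lambda}-1\big)^2}{(r-2)\max(\lambda,r-2)}&\text{if }\lambda_2\le\lambda\le\lambda_3,\\[3mm] 0&\text{if }\lambda\ge\lambda_3.\end{cases}$$

**Theorem 2.** *Let $G_n$ be $r$-regular and $\lambda>\lambda_1$. Conditionally on $O_n$,*
$$\frac{\log(1+S_n)}{\log n}\longrightarrow\gamma(\lambda)\quad\text{in probability.}$$

**Theorem 3.** *Let $G_n$ be $r$-regular. Then*
$$\mathbb P(S_n=0)\longrightarrow\begin{cases}0&\text{if }\lambda<\lambda_3,\\ \theta(\lambda)&\text{if }\lambda>\lambda_3.\end{cases}$$

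As $r\to\infty$, we have $\lambda_3\to1$ and $\gamma(\lambda)\to1-\lambda$ for $\lambda\in(0,1)$, in agreement with [Kort15]. The first two critical values tend to $0$, which is why the complete graph does not show them.

**Phase transitions.** Outbreaks become possible at $\lambda_1$. A typical red line of descent advances at speed $a\lambda$, while blue follows it at speed $1$. Below $\lambda_2$, blue therefore keeps up with the bulk of red. Above $\lambda_2$, blue is polynomially outnumbered while red fills the graph, but it still manages to surround some white vertices. Above $\lambda_3$ it surrounds none. For cubic graphs the three values are approximately $0.172$, $0.5$ and $1.428$. In particular, on a regular graph a red that is slightly faster than blue does not visit every vertex.

**Related models.** Polynomial exponents also arise for two competing first-passage processes on random regular graphs [ADMP17]. The last vertices reached by a single first-passage process are studied in [ADL13]. In neither model does one type move through the other.

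**Techniques.** The key observation of [Kort15] is that the transition rates on the complete graph share a common factor. Removing it, in the manner of Athreya and Karlin [AK68], turns the white vertices into an autonomous pure death process. On $G_n$ we apply this to half-edges. All unpaired half-edges are selected at a common random rate, and after dividing by that rate they die independently. We implement this with the exponential labels used by Janson and Luczak [JL09]; a related time change is used for the SIR model in [JLW14].

The chase then only decides which colour acts at each instant of the new clock. A vertex is surrounded when all its labels fall in a period where blue acts. This gives the lower bounds in Theorem 2, and it describes the state from which the upper bound starts.

Theorem 1 needs little more than the construction itself and a growth estimate that does not rely on monotonicity in $G_n$ (Lemma 2.1). That estimate uses half-line computations close to those of [DJT20, BCEHJ21]. The other main ingredient is a bound on blue that accounts for all its shortcuts (Lemma 3.1).

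Throughout, $c$ and $C$ are positive constants whose values may change. In an exponent such as $n^{C\delta}$, the constant depends only on $r$ and $\lambda$.

## 1. Decoupling through a pure death process

### 1.1 Passage times

Attach to each half-edge $h$ independent variables $X_h\sim\mathrm{Exp}(\lambda)$ and $Y_h\sim\mathrm{Exp}(1)$. Suppose that $h$ belongs to $x$ and leads to $y$.

- The *red clock* of $h$ rings at time $X_h$ after $x$ turns red, provided that $x$ is still red. Then $y$ turns red if it is white.
- The *blue clock* of $h$ starts once $x$ is blue and $y$ is red, and rings a time $Y_h$ later. Then $y$ turns blue if it is still red.

The auxiliary edge has blue passage time $Y_0$. We write $t_R(x)$ and $t_B(x)$ for the times at which $x$ turns red and blue.

In an $r$-regular multigraph, at most $ra^{j-1}$ paths of length $j$ leave a given vertex. With independent $\mathrm{Exp}(\mu)$ passage times, each is crossed within time $s$ with probability $\mathbb P(\mathrm{Poisson}(\mu s)\ge j)$. So the ball of radius $s$ has expected size at most $Ce^{\mu(a-1)s}$. Apply Markov's inequality at $O(\log n)$ integer times. For every $\delta>0$, a given set of at most $N$ vertices then satisfies w.h.p.
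$$\#\{\text{vertices within time $s$ of the set}\}\le n^{\delta}Ne^{\mu(a-1)s}\qquad\text{for all }s\ge0.\tag{1}$$

### 1.2 The internal clock

We build the graph together with the process. Give every half-edge an independent $\mathrm{Exp}(1)$ *label*, and start with no pairs. Pairs are made by two rules.

- **(R)** When the red clock of an unpaired half-edge rings, that half-edge is paired.
- **(B)** When a vertex turns blue, its unpaired half-edges are paired one after another.

In both cases the partner is the other unpaired half-edge with the smallest label. The *internal clock* $\Theta(t)$ is the last label selected by time $t$, with $\Theta(0)=0$. Put $\sigma(u)=\inf\{t:\Theta(t)>u\}$. Let $U(t)$, $W(t)$ and $B(t)$ count unpaired half-edges, white vertices and blue vertices.

**Proposition 1.1.**

1. *This constructs chase-escape on $G_n$. Given the history up to a stopping time, the labels of unpaired half-edges exceed $\Theta$ by independent $\mathrm{Exp}(1)$ variables, the rest of the pairing is uniform, and the remaining passage times are independent with their original laws.*
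2. *The successive increments of $\Theta$ are independent exponential variables with parameters $\ell_n-1,\ell_n-3,\dots$ Consequently $\sup_t|U(t)/\ell_n-e^{-2\Theta(t)}|\to0$ in probability.*
3. *A half-edge of a white vertex is paired if and only if its label is at most $\Theta$, and in that case it leads to a blue vertex. A vertex other than $o$ whose labels all exceed $\Theta$ is white.*

*Proof.* Argue by induction on the number of pairs. Among $U-1$ independent $\mathrm{Exp}(1)$ variables, the position of the minimum is uniform and its value is $\mathrm{Exp}(U-1)$. The overshoots of the others are again independent $\mathrm{Exp}(1)$ variables. These three objects are independent of each other and of the past. Together with lack of memory for the passage times, this gives (1) and the first part of (2).

For $j\le(1-\delta)\ell_n/2$, the sum of the first $j$ increments has mean $-\frac12\log(1-2j/\ell_n)+o(1)$ and variance $O(1/n)$. Monotonicity makes the resulting convergence uniform.

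For (3), a white vertex never initiates a pairing, and it turns red if it is selected under (R). ∎

The same proof allows us to suspend the dynamics at a stopping time and to go on pairing, with any adapted choice of initiating half-edges. Assertion (2) remains true. The process may then be resumed on the completed graph with fresh passage times. We will use the following consequence:

> **(∗)** Suppose that such a round of pairings is initiated only from a set $\mathcal C$ of visited vertices, and that it moves the internal clock across $(u,u']$. Then every vertex other than $o$ with all its labels in $(u,u']$ is white and has all its neighbours in $\mathcal C$.

In the regular case, let $F(u)$ be the number of vertices whose labels all exceed $u$. This is a pure death process in which each individual dies at rate $r$, so $\sup_u|F(u)-ne^{-ru}|=o(n)$ in probability. By Proposition 1.1(3),
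$$W=F(\Theta)+O(B+1),\qquad \#\{\text{unpaired white half-edges}\}=rF(\Theta)+O(B+1).\tag{2}$$

## 2. Critical value for outbreak probabilities

Set
$$\alpha=\lambda(a-1),\qquad\beta=2\sqrt{a\lambda}-1-\lambda,\qquad \psi=\begin{cases}\beta&\text{if }a\lambda\le1,\\ \alpha&\text{if }a\lambda>1.\end{cases}$$
Then $\psi>0$ exactly when $\lambda>\lambda_1$, and $\beta>0$ exactly when $\lambda_1<\lambda<1/\lambda_1$.

Since $a>1$, we may fix $k\ge3$ with $\mathbb P(D=k)>0$. A *leaf* is a red vertex other than $o$ that has degree $k$ and exactly one paired half-edge. It is *hot* if that half-edge leads to a blue vertex. The next lemma is proved in Section 4.1.

**Lemma 2.1.** *Let $0<\rho<\psi$. There are $\tau,\eta,c>0$ such that the following holds for large $n$. From any state with at most $\eta n$ pairs and with $K$ leaves, the process has at least $e^{\rho\tau}K$ leaves a time $\tau$ later, with probability at least $1-e^{-cK}$. The same is true for hot leaves if $0<\rho<\beta$.*

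*Proof of Theorem 1.* For fixed $m$, the first $m$ steps of the construction on $G_n$ and on $\mathbb T$ can be coupled to agree w.h.p. Hence
$$\limsup_n\mathbb P(|\mathcal R_n|\ge\omega_n)\le\theta(\lambda).\tag{3}$$

On a half-line with $\lambda<1$, red reaches distance $j$ with probability at most $Cj^{-3/2}\big(4\lambda/(1+\lambda)^2\big)^j$ [DJT20, Section 2]. If $\lambda\le\lambda_1$, then $4a\lambda\le(1+\lambda)^2$, so the expected number of visited vertices of $\mathbb T$ is finite. Thus $\theta(\lambda)=0$, and (3) finishes this case.

Let $\lambda>\lambda_1$, and fix $\rho\in(0,\psi)$ and $K\ge1$. On $\mathbb T$, the subtree above a newly visited vertex is fresh. Whatever the past, it contains $K$ leaves one unit of time later with probability at least some $p(K)>0$. Indeed, it suffices that its first few generations have degree $k$ and turn red quickly, and that no other relevant clock rings. By Lévy's zero–one law, $K$ leaves are present at some time almost surely on survival.

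So there is $m$ such that, with probability at least $\theta(\lambda)-1/K-o(1)$, the process on $G_n$ has $K$ leaves before time $m$ and within its first $m$ steps. From that moment, apply Lemma 2.1 repeatedly. The probability of a failure while there are at most $\eta n$ pairs is bounded by
$$\sum_{j\ge0}\exp(-cKe^{j\rho\tau}),$$
which tends to $0$ as $K\to\infty$. There are never more than $n$ leaves. Therefore
$$\liminf_n\mathbb P\big(\text{more than $\eta n$ pairs are made by time }\rho^{-1}\log n+\log\log n\big)\ge\theta(\lambda).\tag{4}$$

Every pair is initiated by a visited vertex. On the event in (4) we thus have $\sum_{v\in\mathcal R_n}d_v>\eta n$, and Cauchy–Schwarz gives $|\mathcal R_n|>\eta^2n/\mathbb ED_n^2$. Taking $\rho=\psi/2$ and $\varepsilon<\eta^2/\mathbb E D^2$, both limits follow from (3) and (4).

Finally, for each $K$, the probability that $K$ leaves appear is bounded below uniformly in $n$. If $K$ is large, an outbreak then follows with probability at least $1/2$. By (3), $\theta(\lambda)>0$. ∎

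The event in (4) and the event $O_n$ both imply $|\mathcal R_n|\ge\log n$ for large $n$. By (3), they therefore coincide up to probability $o(1)$. With Proposition 1.1(2), this gives the following.

**Corollary 2.2.** *If $0<\rho<\psi$, there is $u_0>0$ such that $\sigma(u_0)\le\rho^{-1}\log n$ w.h.p. on $O_n$.*

## 3. Large regular graphs: the final state

From now on, except in Section 4.1, $G_n$ is $r$-regular and $\lambda>\lambda_1$. Put
$$T=\frac{\log n}{\psi},\qquad \kappa=\begin{cases}\beta/\psi&\text{if }\lambda\le a,\\ 1/\lambda&\text{if }\lambda>a,\end{cases}\qquad q=\max\big(n^{-(1-\kappa)},\,n^{-\lambda(1-\kappa)/(a-1)}\big).$$
Thus $\kappa=1$ for $\lambda\le\lambda_2$, and $0<\kappa<1$ for $\lambda>\lambda_2$. For $\lambda_2\le\lambda\le a$ we have $1-\kappa=(\sqrt{a\lambda}-1)^2/\alpha$. Substituting gives
$$nq^r=n^{\gamma(\lambda)}\quad(\lambda\le\lambda_3),\qquad nq^r\le n^{-c}\quad(\lambda>\lambda_3).\tag{5}$$
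For the second statement, note that the exponent of $nq^r$ is strictly decreasing on $[\lambda_2,a]$ and equals $1-r(1-1/\lambda)<0$ for $\lambda>a$.

### 3.1 Two technical lemmas

The following estimates say that blue has size $n^{\kappa+o(1)}$ when red becomes macroscopic. They are proved in Section 4.

**Lemma 3.1.** *Let $\lambda>\lambda_2$. For every $\delta>0$ there is $\delta'>0$ such that $B((1+\delta')T)\le n^{\kappa+\delta}$ w.h.p.*

**Lemma 3.2.** *Let $\lambda_1<\lambda\le2$ and $\delta>0$. W.h.p. on $O_n$, there are at least $n^{\kappa-\delta}$ hot leaves at some time when only $o(n)$ pairs have been made.*

The decoupling now gives the state of the process at every fixed internal time.

**Corollary 3.3.** *Let $\lambda>\lambda_2$ and $u,\delta>0$. W.h.p. on $O_n$, the time $\sigma(u)$ is finite, and at this time*
$$B\le n^{\kappa+\delta},\qquad\Theta=u+o(1),\qquad W=ne^{-ru}+o(n),\qquad U=rne^{-2u}+o(n).$$
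*Moreover, red vertices carry $rn(e^{-2u}-e^{-ru})+o(n)$ unpaired half-edges.*

*Proof.* Assume $\delta<1-\kappa$, and take $\delta'$ from Lemma 3.1. By Corollary 2.2, $\Theta$ exceeds some $u_0>0$ by time $(1+\delta'/2)T$.

Up to time $(1+\delta')T$ we have $B=o(n)$. Blue vertices have no unpaired half-edges. So by (2) and Proposition 1.1(2), red vertices carry $rn(e^{-2\Theta}-e^{-r\Theta})+o(n)$ of them. Since $r\ge3$, this is at least $cn$ while $u_0\le\Theta\le u$. In that range pairs are made at rate at least $\lambda cn$. There are only $rn/2$ pairs to make, so w.h.p. $\Theta$ passes $u$ within a bounded time. The estimates follow from the same two statements. ∎

### 3.2 Lower bounds: surrounded vertices

Each of the two terms defining $q$ corresponds to one way of surrounding a white vertex.

**Proposition 3.4.** *Let $\lambda_1<\lambda\le2$. If $0<\xi<1-r(1-\kappa)$, then $S_n\ge n^\xi$ w.h.p. on $O_n$.*

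*Proof.* Stop when there are first $K=\lceil n^{\kappa-\delta}\rceil$ hot leaves, as in Lemma 3.2. Call a hot leaf *doomed* if the blue clock pointing to it from its blue neighbour will ring before all its red clocks. This happens independently with probability $1/(1+a\lambda)$, so w.h.p. at least $cK$ leaves are doomed. A doomed leaf never turns another vertex red.

Suspend the dynamics and pair all remaining half-edges of doomed leaves. This takes at least $cK$ pairings, each of which advances $\Theta$ by an exponential variable of parameter at most $rn$. So w.h.p. $\Theta$ advances by more than $w=cK/(2rn)$.

By (∗), a vertex with all its labels in the first window of length $w$ has only doomed neighbours, and it is never visited. The number of such vertices is binomial, with at least $n/2$ trials and success probability $(1-e^{-w})^r$. Its mean is of order $n^{1-r(1-\kappa+\delta)}$. Take $\delta$ small. ∎

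For the second bound we need two expansion properties of $G_n$. Write $e(A)$ for the number of edges inside $A$, and $e(A,A')$ for the number between $A$ and $A'$.

- **(E1)** For every $\delta>0$ there is $\varepsilon_1>0$ such that, w.h.p., $e(A)\le(1+\delta)|A|$ whenever $|A|\le\varepsilon_1n$.
- **(E2)** There is $\iota>0$ such that, w.h.p., $e(A,A^c)\ge\iota\min(|A|,|A^c|)$ for all $A$.

For (E1), the expected number of offending sets of size $s$ is at most $\binom ns2^{rs}(2s/n)^{(1+\delta)s}\le(C(s/n)^\delta)^s$. Property (E2) is Bollobás's isoperimetric bound [Bol88], which is proved in the pairing model.

**Proposition 3.5.** *Let $\lambda_2<\lambda\le2$. If $0<\xi<1-r\lambda(1-\kappa)/(a-1)$, then $S_n\ge n^\xi$ w.h.p. on $O_n$.*

*Proof.* Fix a small $\delta$ and then a large $u$. All statements below hold w.h.p. on $O_n$. A blue vertex is adjacent to at most $r$ hot leaves, so Lemma 3.2 gives $B(\sigma(u))\ge n^{\kappa-\delta}$.

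Suspend the dynamics at $\sigma(2u)$. Let $\mathcal W$ be the white set at that time and $\mathcal A$ its complement. Starting from the blue set, grow a first-passage cluster $\mathcal C$ inside $\mathcal A$, using the passage times $Y$. Whenever a vertex joins $\mathcal C$, pair its remaining half-edges. Every vertex of $\mathcal A$ is already visited. Hence, in the real process, a vertex that joins $\mathcal C$ at time $s$ is blue by time $\sigma(2u)+s$.

*Step 1: while $|\mathcal C|\le e^{-5u}n$, we have $e(\mathcal C,\mathcal W)\le6\delta|\mathcal C|$.*

Consider first the pairs made after $\sigma(u)$, either by rule (B) or by the cluster. There are at most $r|\mathcal C|$ of them. By (2) and Corollary 3.3, each selects a white half-edge with conditional probability at most $2e^{-u}$. This remains true during the cluster phase, because $U$ stays above $rne^{-4u}-2rne^{-5u}-o(n)$. Bernstein's inequality and a union bound over the number of pairs show that at most $4re^{-u}|\mathcal C|+\log^2n$ of them select a white half-edge.

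Now consider the blue–white edges present at $\sigma(u)$, and write $B=B(\sigma(u))$. Let $V_2$ be the set of white vertices incident to at least two of them, and let $e_2$ be the number of these edges ending in $V_2$. The blue set is connected, so (E1) gives
$$B-1+e_2\le(1+\delta)(B+|V_2|)\le(1+\delta)(B+e_2/2).$$
Hence $e_2\le5\delta B$.

Each of the at most $rB$ other white endpoints has $r-1$ unpaired half-edges at $\sigma(u)$. Such a vertex can belong to $\mathcal W$ in only two ways. It may be selected again by rule (B), and we have already bounded the number of these selections. Or its $r-1$ labels all exceed $2u$, which happens independently with probability $e^{-(r-1)u}+o(1)$. Adding up,
$$e(\mathcal C,\mathcal W)\le(5\delta+Ce^{-u})|\mathcal C|+C\log^2n.$$
This proves Step 1 for large $u$.

*Step 2: the growth of $\mathcal C$.* The cluster gains a vertex at rate $e(\mathcal C,\mathcal A\setminus\mathcal C)$. By (E1) and Step 1, this rate is at least $(a-1-8\delta)|\mathcal C|$ while $|\mathcal C|\le e^{-5u}n$. So in this range $|\mathcal C|$ grows at least as fast as a Yule process of parameter $a-1-8\delta$.

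For $e^{-5u}n\le|\mathcal C|\le(1-e^{-5u})n$, property (E2) bounds the rate below by $\iota e^{-5u}n-r|\mathcal W|$. This is at least $cn$, because $|\mathcal W|=ne^{-2ru}+o(n)$ and $2r>5$. Therefore $|\mathcal C|$ reaches $(1-e^{-5u})n$ by time
$$s=\frac{1-\kappa+2\delta}{a-1-8\delta}\,\log n.$$

*Step 3.* At that moment $U\le rne^{-5u}$, so Proposition 1.1(2) gives $\Theta>2u+1$. There are at least $cn$ vertices with all their labels in $(2u+\frac12,2u+1]$. By (∗), they are white at $\sigma(2u)$, and all their neighbours are blue by $\sigma(2u)+s$.

Such a vertex is never visited if the $r$ remaining red passage times pointing to it all exceed $s$. These passage times played no part in the construction of $\mathcal C$. So these events are independent, each of probability $e^{-r\lambda s}$. Hence $S_n\ge cne^{-r\lambda s}$, which exceeds $n^\xi$ if $\delta$ is small. ∎

### 3.3 The upper bound

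**Proposition 3.6.** *Let $\lambda>\lambda_2$. For every small $\delta>0$ there are events $E_n$, holding w.h.p. on $O_n$, such that*
$$\mathbb E[S_n;E_n]\le n^{C\delta}\big(nq^r+q^{r-2}+n^{-1}\big).$$

*Proof.* Put $\sigma=\sigma(1)$, $N=n^{\kappa+\delta}$ and $L=\lceil\log^2n\rceil$. Let $E_n$ be the event that $\sigma<\infty$ and that the following hold:

- at time $\sigma$ we have $B\le N$, and red vertices carry at least $cn$ unpaired half-edges;
- the first-passage ball grown from the blue set at time $\sigma$, with the remaining times $Y$, satisfies (1).

By Corollary 3.3, $E_n$ holds w.h.p. on $O_n$.

Fix a vertex $v$ that is white at $\sigma$. We bound the probability of $E_n\cap\{v\notin\mathcal R_n\}$ by revealing the rest of the randomness in three stages. Colours always refer to time $\sigma$.

*Stage 1: searching for red.* From each unpaired half-edge of $v$ in turn, run a breadth-first search. At each step, take the first half-edge in the queue and ask whether its partner belongs to a red vertex.

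- If it does, the search *succeeds* and stops. We do not look at the partner, and we call the queried half-edge *pending*.
- If it does not, reveal the partner, which belongs to a white vertex $x$.
  - If $x=v$, or $x$ has already been met by a search, there is a *collision* and the search stops.
  - Otherwise, if $x$ has a blue neighbour, the search is *blocked*.
  - Otherwise, the remaining half-edges of $x$ join the queue.

A search still running after $L$ steps is also blocked. A half-edge of $v$ that was paired before $\sigma$ counts as a blocked search. A collision *spoils* the current search and the search that it runs into (if it hits $v$, the search that would have started from the half-edge hit). A successful search that is not spoiled is *open*.

Before $\sigma$, rule (B) made at most $rN$ pairs, each of which selected a given half-edge with probability at most $C/n$. So $j$ given half-edges of $v$ were all paired in this way with probability at most $(CN/n)^j$.

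Each step of a search succeeds with conditional probability at least $c$. It meets a vertex with a blue neighbour with probability at most $CN/n$, and it collides with probability at most $CL/n$. Since $N/n\le n^\delta q$, the chain rule shows that each blocked search costs a factor at most $n^{2\delta}q$, and each collision a factor at most $CL^2/n$.

An open search $i$ provides a path $P_i$ from a red vertex to $v$, of length at most $1+\log_2L$. These paths are edge-disjoint.

*Stage 2: the advance of blue.* Grow the first-passage cluster of the blue set in $G_n-v$, with the times $Y$, ignoring colours. When a vertex joins the cluster, reveal the partners of all its half-edges. As long as $v$ is white, this cluster contains the real blue set.

For an open search $i$, let $s_i$ be the first time at which a revealed partner is the pending half-edge of that search, or belongs to a vertex it met. No vertex of $P_i$ joins the cluster before $s_i$. This includes the red endpoint, since its half-edges are examined as soon as it joins.

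Let $s^*=(1-\kappa-3\delta)\log n/(a-1)$. On $E_n$, at most $rn^\delta Ne^{(a-1)s}$ half-edges are examined by time $s$, which is at most $rn^{1-\delta}$ for $s\le s^*$. The unrevealed pairing can be generated by first giving the pending half-edges distinct uniform red partners, and then pairing the rest uniformly. Hence each examination makes first contact with a given search with conditional probability at most $CL/n$, and with at most one search.

Put $m_i=\lfloor\min(s_i,s^*)\rfloor$. By a union bound over the examinations, the conditional probability that $E_n$ holds and the $m_i$ take prescribed values is at most
$$\prod_{i\text{ open}}n^{C\delta}\,n^{\kappa-1}e^{(a-1)m_i}.$$
For $m_i=\lfloor s^*\rfloor$, we have simply bounded the corresponding factor by $1$.

*Stage 3: the advance of red.* If the red passage time along $P_i$ towards $v$ is less than $m_i$, then $v$ is visited. Indeed, while $v$ is white, no vertex of $P_i$ is blue before $\sigma+m_i$, so red advances along $P_i$ at least as fast as these passage times prescribe.

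The red passage times are independent of the first two stages. By exponential Markov, the time along $P_i$ exceeds $m_i$ with probability at most
$$\delta^{-(1+\log_2L)}e^{-(1-\delta)\lambda m_i}\le n^{C\delta}e^{-\lambda m_i}.$$
For $0\le m\le s^*$ we have $n^{\kappa-1}e^{(a-1-\lambda)m}\le q$. Summing over the $O(\log n)$ values of each $m_i$, every open search therefore costs a factor at most $n^{C\delta}q$.

A collision spoils at most two searches. Distinguishing zero, one, and at least two collisions, we obtain
$$\mathbb P(E_n,\ v\notin\mathcal R_n)\le n^{C\delta}\big(q^r+n^{-1}q^{r-2}+n^{-2}\big).$$
Summing over $v$ completes the proof. ∎

*Proof of Theorems 2 and 3.* For $\lambda_1<\lambda<\lambda_3$, Propositions 3.4 and 3.5 together with (5) give $S_n\ge n^{\gamma(\lambda)-\delta}$ w.h.p. on $O_n$, for every small $\delta>0$.

The matching upper bound is trivial for $\lambda\le\lambda_2$. For $\lambda>\lambda_2$, $q$ is a negative power of $n$, so the last two terms in Proposition 3.6 contribute $o(1)$ when $\delta$ is small. Markov's inequality and (5) then give $S_n\le n^{\gamma(\lambda)+C\delta}$ w.h.p. on $O_n$. If $\lambda>\lambda_3$, they give $S_n=0$ w.h.p. on $O_n$.

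Finally, $S_n>0$ outside $O_n$, and $\mathbb P(O_n)\to\theta(\lambda)$ by Theorem 1. ∎

## 4. Proofs of the technical lemmas

### 4.1 Proof of Lemma 2.1

*The model tree.* Run the process on a tree whose red root has one blue neighbour and $k-1$ children, and whose other vertices have $D^*-1$ children. Let $Z$ be the number of leaves (respectively hot leaves) at time $\tau$, not counting the root.

Along a ray, the red and blue fronts move as independent Poisson processes until blue catches red. Let $\pi_j(t)$ be the probability that, at time $t$, vertex $j$ of the ray is the farthest red vertex. Let $\pi_j^\circ(t)$ be the probability that it is the only red vertex. A Catalan count of the possible orders of the jumps gives
$$\sum_ja^j\pi^\circ_j(t)=e^{-(1+\lambda)t}\sum_j\frac{(a\lambda t^2)^j}{j!\,(j+1)!}=e^{(\beta+o(1))t}.$$
Weighting by $a^j$ changes the red rate to $a\lambda$ and produces a factor $e^{\alpha t}$. So when $a\lambda>1$, the gambler's ruin formula gives
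$$\sum_ja^j\pi_j(t)\ge\Big(1-\frac1{a\lambda}\Big)e^{\alpha t}.$$

The expected number of vertices of degree $k$ at depth $j+1$ is a constant times $a^j$. Suppose that the parent of such a vertex is the farthest (respectively only) red vertex on its ray at time $\tau-1$. Then the vertex is a leaf (respectively a hot leaf) at time $\tau$ with probability at least $c$. Since $\pi_j\ge\pi_j^\circ$, in all cases we can choose $\tau$ with $\mathbb EZ>8e^{\rho\tau}$.

Give each edge a length, equal to the smaller of its two red passage times. Let $V_1$ be the ball of radius $\tau$ around the root, and let $V_2$ consist of $V_1$ and its neighbours. The *zone* consists of the vertices within distance $\tau$ of $V_2$, together with their edges and the endpoints of these edges. The edge to the initial blue vertex is ignored in these definitions.

Since $a<\infty$, balls are almost surely finite, and so is the zone. Choose $M$ such that
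$$\mathbb E[Z;\text{ the zone involves at most $M$ half-edges}]\ge8e^{\rho\tau}.$$

*Exploring zones in $G_n$.* Call a vertex *touched* if it is $o$ or has a paired half-edge. Take the $K$ leaves one at a time, and explore the zone of each through unpaired half-edges. Abandon an exploration if it selects a touched vertex, or if it would involve more than $M$ half-edges. An abandoned exploration uses a half-edge of at most one other leaf, and we skip that leaf. At least $K/2$ leaves are therefore treated.

For the $i$-th of them, let $Z_i$ be the value of $Z$ computed from its zone as if its parent were blue. Set $Z_i=0$ if the exploration was abandoned.

Since $K\le\eta n$, at most $1+(M+2)\eta n$ vertices are ever touched. At each step, an untouched vertex of degree $j\le M$ is thus selected with conditional probability at least $\mathbb P(D^*=j)-C(M)\eta-o(1)$. For small $\eta$, each zone shape with at most $M$ half-edges then has at least half its probability in the model tree. So $0\le Z_i\le M$ and
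$$\mathbb E[Z_i\mid\text{previous explorations}]\ge4e^{\rho\tau}.$$
By Azuma's inequality, $\sum_iZ_i\ge e^{\rho\tau}K$ with probability at least $1-e^{-cK}$.

*Comparison with the real process.* Consider a leaf $v$ whose exploration was completed. A vertex of $V_2$ visited during the next $\tau$ units of time is reached from a currently red vertex, by a chain of currently unrevealed edges of total length at most $\tau$. This chain lies in the zone, and the only visited vertex in the zone is $v$. So the chain starts at $v$.

The vertices reached from $v$ lie in $V_1$, their neighbours lie in $V_2$, and the zone is a tree. They therefore evolve exactly as in the model tree, except that the parent of $v$ may turn blue later. On a tree, such a delay postpones the blue times and does not change the red time of any vertex that was visited without it. Every leaf counted by $Z_i$ is thus a real leaf. If $v$ is hot there is no delay, and every hot leaf counted is a real hot leaf.

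Leaves coming from different $v$ are distinct, which completes the proof. ∎

### 4.2 Proof of Lemma 3.1

For $\lambda>a$, the claim follows from (1) applied to the times $Y$, because $(a-1)/\alpha=1/\lambda$. Assume now that $1/a<\lambda\le a$. On this interval $\beta$ is increasing in $\lambda$, so $\beta\ge(a-1)/a$.

Let $t_0(x)$ be the first-passage time from $o$ to $x$ for the times $X$, ignoring blue. Then $t_0(x)\le t_R(x)$. The corresponding geodesics form a tree rooted at $o$. Let $\mathcal G$ be the event that $\#\{x:t_0(x)\le s\}\le n^{\delta'}e^{\alpha s}$ for all $s\ge 0$. It holds w.h.p. by (1). We bound $\mathbb E[B(t);\mathcal G]$ for $t=(1-2\delta')T$.

*Decomposing a blue path.* If $x$ is blue at time $t$, trace blue back from $x$ to $o$. This gives a self-avoiding path $o=x_0,\dots,x_l=x$ whose blue passage times $Y_1,\dots,Y_l$ satisfy
$$t_0(x_i)+\sum_{j>i}Y_j\le t\qquad(0\le i\le l).\tag{6}$$
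Delete the edges of this path that do not belong to the geodesic tree. This leaves pieces numbered $0,\dots,m$.

Piece $0$ descends from $o$. Let $X^{(0)}$ and $Y^{(0)}$ be its total red and blue passage times, and let $Y'$ be the total blue passage time of all later edges. By (6), both $X^{(0)}+Y'$ and $Y^{(0)}+Y'$ are at most $t$. Take $\varphi=\sqrt{a\lambda}-\lambda\ge0$ and $\chi=\sqrt{a\lambda}-1+\delta'$, so that $\varphi+\chi=\beta+\delta'$. The indicator of these two inequalities is then at most
$$\exp\big((\beta+\delta')(t-Y')-\varphi X^{(0)}-\chi Y^{(0)}\big).\tag{7}$$

Piece $i\ge1$ climbs the geodesic tree to a top vertex $w_i$ and then descends. Let $X^{(i)}$ be the sum of its red passage times, oriented away from $w_i$. Both ends of the piece satisfy $t_0\le t$. Averaging these two inequalities gives
$$t_0(w_i)\le t-X^{(i)}/2.\tag{8}$$
Moreover, the geodesic to $w_i$ arrives through an edge that is not on the path.

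*The cost of the top vertices.* Specify a path by its successive choices of half-edges, and fix its decomposition into pieces. Condition on the path and on the passage times of its edges. The other half-edges are uniformly paired, and there are at least $(r-2)n$ of them.

Explore the red first-passage process from $o$, pairing half-edges as their clocks ring, and stop if the bound defining $\mathcal G$ fails. At time $s\le t$, a given vertex of the path is selected at rate at most $Cn^{\delta'-1}e^{\alpha s}$. No two vertices are selected simultaneously. So the probability that $\mathcal G$ holds and that every $w_i$ is reached from outside the path within the deadline (8) is at most
$$\prod_{i=1}^mCn^{\delta'-1}e^{\alpha(t-X^{(i)}/2)}=\prod_{i=1}^mCn^{-\delta'}e^{-\alpha X^{(i)}/2}.\tag{9}$$

*Summation.* Multiply (7) by (9) and take expectations. There are at most $2a^l$ paths of length $l$, so we attach a factor $a$ to each edge. An edge of piece $0$ contributes
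$$y_0=\frac{a\lambda}{(\lambda+\varphi)(1+\chi)}=\frac{\sqrt{a\lambda}}{\sqrt{a\lambda}+\delta'}<1.$$
An edge of a later piece contributes
$$y_1=\frac{a}{1+\beta+\delta'}\cdot\frac{\lambda}{\lambda+\alpha/2}=\frac{2a}{(a+1)(1+\beta+\delta')}.$$
We have $y_1<1$ because $\beta\ge(a-1)/a>(a-1)/(a+1)$. A deleted edge contributes at most $a$. Summing over the length of piece $0$ and the two lengths of each later piece,
$$\mathbb E[B(t);\mathcal G]\le\frac{2e^{(\beta+\delta')t}}{1-y_0}\sum_{m\ge0}\Big(\frac{Can^{-\delta'}}{(1-y_1)^2}\Big)^m\le n^{\kappa+C\delta'}.$$

After time $t$, blue spreads no faster than first-passage percolation with the times $Y$. Markov's inequality and (1) give $B((1+\delta')T)\le n^{\kappa+C\delta'}$ w.h.p. Choose $\delta'$ small. ∎

### 4.3 Proof of Lemma 3.2

Since $1/\lambda_1>2$, we have $\beta>0$, that is, $4a\lambda>(1+\lambda)^2$.

*Step 1: on $\mathbb T$, for every $K$, there are $K$ hot leaves at some time almost surely on survival.*

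Let $\mathcal L(x)=t_B(x)-t_R(x)$ be the lifetime of a visited vertex $x$. A child reached by an edge with passage times $X,Y$ is visited exactly when $X<\mathcal L(x)$, and its lifetime is then $\mathcal L(x)-X+Y$.

We claim that, for some $j$,
$$a^j\,\mathbb P\Big(\sum_{i\le j}(Y_i-X_i)\le-1\Big)>1.$$
For $\lambda\le1$ the probability is bounded below. For $\lambda>1$ it equals $(4\lambda/(1+\lambda)^2+o(1))^j$ by Cramér's theorem. This proves the claim. For a large constant $A$, the inequality remains true if we also require $\sum_{i\le j}X_i\le A-1$.

Paths of length $j$ with these two properties generate a supercritical Galton–Watson process. Started from a vertex of lifetime at least $A$, such a path is entirely visited, and it ends at a vertex whose lifetime is at least $1$ and has decreased by at least $1$. Hence, with probability bounded below, a vertex of any lifetime at least $1$ has a visited descendant (possibly itself) with lifetime in $[1,A)$. The subtree of the first such descendant $x$, in breadth-first order, is fresh.

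Take $m$ with $a^m\ge K$. With a fixed positive probability, all of the following happen in that subtree:

- red reaches the first $m$ generations within time $1$;
- the blue passage time from $x$ to each vertex of generation $m-1$ is less than $1$;
- the blue passage times into generation $m$ exceed $2$, and the red passage times out of it exceed $A+2$.

Then generation $m$ consists of hot leaves at time $t_B(x)+1$.

Finally, a visited vertex has lifetime at least the blue passage time into it, which exceeds $1$ with probability $e^{-1}$. Lévy's zero–one law, applied generation by generation, proves Step 1.

*Step 2: w.h.p. only $o(n)$ pairs are made by time $t=(1-\delta')T$.*

It suffices to count visited vertices. For $\lambda\ge\lambda_2$, use (1).

Suppose that $\lambda<\lambda_2$. A vertex visited by time $t$ is the end of a chain of $j$ infections from $o$, with total red passage time $X\le t$. Blue is at least as fast as it would be along this chain alone. So $X<Y$, where $Y$ is the sum of the first $j$ blue passage times along the chain, starting with $Y_0$. For $\delta''>0$, the probability of these two inequalities is at most
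$$\mathbb E\,e^{(\beta+\delta'')(t-X)+(1-\sqrt{a\lambda})(Y-X)}=e^{(\beta+\delta'')t}\Big(\frac{\lambda}{\sqrt{a\lambda}\,(\sqrt{a\lambda}+\delta'')}\Big)^j.$$
Summing over the at most $2a^j$ paths of length $j$, and then over $j$, gives $O(e^{(\beta+\delta'')t})$. This is $o(n)$ for small $\delta''$.

*Step 3.* As in the proof of Theorem 1, Step 1 gives $K$ hot leaves within a bounded time, with probability at least $\theta(\lambda)-1/K-o(1)$. By Step 2, Lemma 2.1 can then be iterated up to time $t$, for any $\rho<\beta$. Let $K\to\infty$ and use (3). W.h.p. on $O_n$, there are at least $e^{\rho t-\log\log n}$ hot leaves at some time before $t$. Since $e^{\beta T}=n^\kappa$, it remains to take $\rho$ close to $\beta$ and $\delta'$ small. ∎

## 5. Extensions

For $\lambda_1<\lambda<\lambda_2$ we have shown that an outbreak misses $n^{1-o(1)}$ vertices. We expect that it misses a deterministic positive fraction, but our estimates are accurate only at the level of exponents. Theorem 3 also leaves out the value $\lambda=\lambda_3$. On the complete graph, the corresponding critical probability tends to $1/2$ [Kort15].

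Theorems 2 and 3 are proved only for regular graphs. For bounded degrees that are at least $3$, it is natural to expect the formula $nq^r$ of (5), with $r$ replaced by the smallest degree of positive density and $a$ by the mean excess degree. Finally, when $\mathbb ED^2=\infty$ the zones of Section 4.1 may be infinite. Is the critical rate equal to $0$ in that case?
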